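\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,enumitem}

\newcommand{\dash}{\nobreakdash-\hspace{0pt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Orders of $2$\dash connected subgraphs]
{The orders of the $2$\protect\dash connected subgraphs of a
$3$\protect\dash connected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $3$\dash connected graph on $n$ vertices has a
$2$\dash connected induced subgraph of every order from
$(\frac12+o(1))n$ to $n$.
The constant $\frac12$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Many inductive arguments about $3$\dash connected graphs rest on
Tutte's theorem~\cite{Tut61} that such a graph, unless it is $K_4$,
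has two adjacent vertices whose deletion leaves a $2$\dash connected
graph.
McCuaig and Ota~\cite{MO94} proved that a connected set of three
vertices can be deleted in the same way once the graph has nine
vertices.
They conjectured that, for each $k$, every sufficiently large
$3$\dash connected graph has a connected set of exactly $k$ vertices
whose deletion leaves a $2$\dash connected graph.
Kriesell~\cite{Kri00} and Vlasova~\cite{Vla26} settled the cases $k=4$
and $k=5$, and Tao~\cite{Tao} has proved the conjecture for cubic
graphs with at least $3\cdot2^{4k-1}-1$ vertices.

For arbitrary graphs and arbitrary $k$, each of the two requirements on
the deleted set has been relaxed in turn.
Karpov~\cite{Kar21} showed that if $k\geq5$, then $2k+1$ vertices
guarantee a connected set whose size is between $k$ and $2k-4$.
Kriesell~\cite{Kri01} kept the exact size and allowed the set to be
disconnected.
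By his theorem there is a least integer $f(k)$ such that every
$3$\dash connected graph with at least $f(k)$ vertices has $k$ vertices
whose deletion leaves a $2$\dash connected graph.
To determine the growth of $f$ is to find how far below $n$ the orders
of the $2$\dash connected subgraphs of an $n$\dash vertex graph must
continue without a gap.
This type of question has been studied for graphs whose minimum degree
grows with $n$ (see Liu and Ning~\cite{LN}, and Ozeki and
Ueoro~\cite{OU}), but for $3$\dash connected graphs we know of no
earlier linear bound on $f$.

In this article we give the asymptotically sharp answer.
The sets that we delete need not be connected, so the conjecture of
McCuaig and Ota itself remains open.

\begin{theorem}
\label{main}
For every $\eps>0$ there is an integer $n_0$ with the following
property.
If $G$ is a $3$\dash connected graph on $n\geq n_0$ vertices, and $m$
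is an integer such that $(\frac12+\eps)n\leq m\leq n$, then $G$ has a
$2$\dash connected induced subgraph with exactly $m$ vertices.
\end{theorem}

\begin{corollary}
\label{cor}
\begin{enumerate}[label={\rm (\roman*)}]
\item $f(k)\leq(2+o(1))k$.
\item If $k\geq3$ is odd, then $f(k)\geq2k+3$.
In particular, the constant $\frac12$ in Theorem~{\rm\ref{main}} cannot
be reduced.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $0<\eps<\frac12$.
If $k\geq n_0$ and $n\geq k/(\frac12-\eps)$, then Theorem~\ref{main}
applies with $m=n-k$.
This proves~(i).

For~(ii), consider the prism formed from two cycles of length $k+1$ by
joining corresponding vertices with edges, called rungs.
It is $3$\dash connected and has $2k+2$ vertices.
Suppose that $H$ is a $2$\dash connected subgraph with $k+2$ vertices.
If $H$ misses a rung, then it cannot meet any rung in exactly one
vertex, as that vertex would be a cut vertex or have degree at most
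one.
This is impossible, since $k+2$ is odd.
Thus $H$ contains both ends of one rung, and one end of every other
rung.
The latter $k$ vertices have degree two in $H$, so they all lie on the
same one of the two cycles.
Then $H$ has just one vertex on the other cycle, and this vertex has
degree at most one, a contradiction.
\end{proof}

All graphs are finite and simple, and a vertex is \emph{cubic} if it
has degree three.
From now on $G$ is a $3$\dash connected graph with vertex set $V$, and
$n=|V|$.
A set $H\subseteq V$ is \emph{good} if $G[H]$ is $2$\dash connected,
and an integer is \emph{attained} if it is the size of a good set.
For $X\subseteq V$, an \emph{$X$\dash path} is a path with distinct
ends in $X$ and no other vertex in $X$.
An \emph{ear} of $X$ is an $X$\dash path with at least one internal
vertex.
We use three standard facts without comment.
The union of two good sets with two common vertices is good.
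Adding an ear to a good set produces a good set.
If $H\subseteq J$ are good, then every vertex of $J-H$ lies on an ear
of $H$ in $G[J]$.

The proof of Theorem~\ref{main} divides according to the number of
pairwise non-adjacent cubic vertices that can be deleted together.
In Section~\ref{fans} we show that if this number is small, then almost
all of the graph consists of fans.
Section~\ref{ears} deals with such graphs, and here our main tool is
the non-separating ear decomposition of Cheriyan and
Maheshwari~\cite{CM88}.
We play two nested families of good sets against each other;
Tao~\cite{Tao} also obtains exact sizes from two nested families, by a
different count.
In the remaining case, treated in Section~\ref{pieces}, we find a good
set with at most about $n/2$ vertices that carries many small optional
pieces.
These are used to correct the size of a larger good set, in the spirit
of the absorbing method of R\"odl, Ruci\'nski, and
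Szemer\'edi~\cite{RRS06}.

\section{Finding fans}
\label{fans}

Recall that $G$ is \emph{minimally $3$\dash connected} if no edge can
be deleted without destroying $3$\dash connectivity.
A \emph{torso} of a tree-decomposition is obtained from the subgraph
induced by a bag by joining every two vertices that also lie together
in an adjacent bag.
We need two classical results.

\begin{theorem}[Halin \cite{Hal69}, Mader \cite{Mad72}]
\label{mader}
In a minimally $3$\dash connected graph, the vertices of degree at
least four induce a forest.
\end{theorem}

\begin{theorem}[Tutte \cite{Tut66}]
\label{tutte}
Every $2$\dash connected graph has a tree-decomposition in which
adjacent bags have exactly two common vertices, and every torso is a
cycle or is $3$\dash connected.
\end{theorem}

Theorem~\ref{mader} implies that a minimally $3$\dash connected graph
has a cubic vertex, and has at most $3n$ edges.

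A set $R$ of pairwise non-adjacent cubic vertices is \emph{free} if
$V-R$ is good.
Every subset of a free set is free.
A vertex $v$ is a \emph{rim vertex}, with \emph{hub} $h$, if $h$ has
degree at least four and $v$ is the middle vertex of a path of three
cubic vertices, all adjacent to $h$.
Note that adjacent rim vertices have the same hub.

\begin{lemma}
\label{structure}
Suppose that $G$ is minimally $3$\dash connected, and that a largest
free set has $r$ vertices.
Then all but at most $1500r$ vertices of $G$ are rim vertices.
\end{lemma}

\begin{proof}
Let $R$ be a largest free set, so $r\geq1$.
Let $J=G-R$, and let $T$ be the set of vertices with a neighbour in
$R$.
Then $|T|\leq3r$.
Apply Theorem~\ref{tutte} to $J$.
Each edge of the tree has an \emph{adhesion set}, the intersection of
the bags at its ends.
As $J$ is $2$\dash connected, each vertex of an adhesion set has a
neighbour strictly on each side of the corresponding separation.

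Every cubic vertex $v$ of $G$ outside $R\cup T$ lies in an adhesion
set.
Otherwise $v$ is in just one bag, and has degree three in its torso.
This torso is then $3$\dash connected, and so $J-v$ is
$2$\dash connected.
Hence $R\cup\{v\}$ is free, a contradiction.

For each vertex of $T$, mark one node whose bag contains it.
Since $G$ is $3$\dash connected, every leaf of the tree is marked.
Mark also the nodes of degree at least three.
There are at most $6r$ marked nodes, so the edges of the tree are
partitioned into at most $6r$ paths with no marked internal node.
Given two edges of one such path, with adhesion sets $S$ and $S'$, let
$V(S,S')$ be the union of the bags between them, and let
$I(S,S')=V(S,S')-(S\cup S')$.
The vertices of $I(S,S')$ occur only in the bags between the two edges.
Therefore they are not in $T$, and all their neighbours in $G$ belong
to $V(S,S')$.

Along each path, list those adhesion sets that contain a cubic vertex
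outside $T$.
Cut the list into \emph{runs}, starting a new run whenever we reach a
set that is disjoint from the first set of the current run.
The first sets of the runs on a path are pairwise disjoint, and the
sets within any one run have a common vertex.

We claim that there are at most $57r$ runs.
Let $S_0,\ldots,S_8$ be the first sets of nine consecutive runs on a
path, and let $v$ be a cubic vertex in $S_4$.
There are two disjoint paths from $S_1$ to $S_3$ inside $V(S_1,S_3)$.
The set $I(S_1,S_3)$ is non-empty, and each of its components has three
neighbours in $S_1\cup S_3$.
Hence $V(S_1,S_3)$ is connected, and similarly so is $V(S_5,S_7)$.
One of two disjoint paths from $S_3$ to $S_5$ avoids $v$, and every
other vertex of $V(S_3,S_5)$ has a path to $S_3\cup S_5$ in $J-v$.
It follows that $C_v=V(S_1,S_7)-\{v\}$ is connected.
It contains every neighbour of $v$, and
$C_v\cup\{v\}\subseteq I(S_0,S_8)$.

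Take as many disjoint groups of nine consecutive runs as possible, and
let $R'$ consist of one such vertex $v$ from each group.
The sets $C_v\cup\{v\}$ are pairwise disjoint.
Let $c\in V-R'$.
At most one $v\in R'$ satisfies $c\in C_v$.
Any two vertices of $V-R'-\{c\}$ are joined by a path of $G$ that
avoids $c$ and this vertex $v$, and we can divert the path through
$C_u$ wherever it meets another vertex $u\in R'$.
Thus $R'$ is free, so $|R'|\leq r$, and the number of runs is at most
$9r+8\cdot6r=57r$.

Now consider a run with common vertex $h$.
Let $u_1,\ldots,u_p$ be the cubic vertices outside $T\cup\{h\}$ that
appear in it, in order, and for each $j$ fix an edge of the run with
adhesion set $S_j=\{h,u_j\}$.
Assume that $p\geq9$.
The sets $I(S_j,S_{j+2})$, for $j=1,3,5,7$, are disjoint and non-empty,
so each contains a neighbour of $h$.
Thus $h$ has degree at least four.
No vertex of $I(S_j,S_{j+1})$ is cubic, for such a vertex would appear
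in our list between $u_j$ and $u_{j+1}$.
Suppose that $I(S_j,S_{j+1})$ has a component with $s\geq1$ vertices.
By Theorem~\ref{mader} it is a tree, so it sends at least $2s+2$ edges
to $\{h,u_j,u_{j+1}\}$.
By the same theorem at most one of these goes to $h$, and at most two
go to each of $u_j$ and $u_{j+1}$.
Hence $s=1$, and a single vertex sends four edges to a set of size
three.
This is absurd, so $I(S_j,S_{j+1})$ is empty.
Consequently, if $1<j<p$, then the neighbours of $u_j$ are $u_{j-1}$,
$u_{j+1}$, and $h$.
So $u_3,\ldots,u_{p-2}$ are rim vertices with hub~$h$.

Let $F$ be the set of rim vertices found in this way.
They have at most $57r$ hubs, and at most $r+3r+9\cdot57r=517r$ cubic
vertices lie outside $F$.
Let $a$ be the number of vertices that are neither cubic nor among
these hubs.
None of them has a neighbour in $F$, so Theorem~\ref{mader} gives
$4a\leq3\cdot517r+2(a+57r)$.
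Thus $a\leq833r$, and $|V-F|\leq(517+57+833)r\leq1500r$.
\end{proof}

\section{Applying an ear decomposition}
\label{ears}

In this section we treat graphs in which nearly every vertex is a rim
vertex.
The next theorem is stated as in Schmidt~\cite{Sch16}, where it is also
traced to earlier work of Mondshein.

\begin{theorem}[Cheriyan, Maheshwari \cite{CM88}]
\label{mondshein}
Let $\rho x$ and $\rho y$ be distinct edges of a $3$\dash connected
graph.
Its vertex set can be built from a cycle through $\rho y$ that avoids
$x$ by successively adding ears, so that $x$ is the only internal
vertex of the last ear, and every other vertex has a neighbour that is
added at a strictly later step.
\end{theorem}

Let $N$ be the number of vertices of $G$ that are not rim vertices.
Note that $N\geq1$.
If $A$ is good, then $A^+$ denotes the set obtained from $A$ by adding
the hubs of all its rim vertices.
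Each added hub has two neighbours in $A$, so $A^+$ is good.
A \emph{chain} is a sequence
$\emptyset=A_0\subset A_1\subset\cdots\subset A_t=V$ whose non-empty
members are good.
Its \emph{cost} is the sum of those differences $|A_i|-|A_{i-1}|$ that
exceed one.

\begin{lemma}
\label{refine}
Let $\rho$ be a cubic vertex, and let $\mathcal F$ be a non-empty
nested family of good sets, each containing a cycle through the path
$a\rho b$.
There is a chain of cost at most $11N$ that includes $A^+$ for every
$A\in\mathcal F$, and whose non-empty members all contain $a$, $\rho$,
and $b$.
\end{lemma}

\begin{proof}
We take the sets $A^+$, followed by $V$, as successive targets.
Let $A_1$ consist of $\rho$ and a shortest path from $a$ to $b$ that
avoids $\rho$ and lies in the first target.
Thereafter we repeatedly add a shortest ear that lies in the current
target.

Suppose that an ear $P$ with at least two internal vertices is added to
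the set $C$.
Then no vertex of the target outside $C$ has two neighbours in $C$.
Assume that all the internal vertices of $P$ are rim vertices, and let
$h$ be their hub.
If $h\notin C$, then $h$ is adjacent to both ends of $P$.
If $h\in C$, then the first or last internal vertex of $P$ has two
neighbours in $C$.
Both cases are impossible, so $P$ has $q\geq1$ internal vertices that
are not rim vertices.
Moreover, no four consecutive internal vertices are rim vertices, as we
could use their hub to obtain a shorter ear.
Hence $P$ has at most $4q+3\leq7q$ internal vertices.
In the same way $|A_1|\leq4q+4$, where $q$ now counts the vertices of
$A_1$ that are not rim vertices.
The cost is therefore at most $7N+4\leq11N$.
\end{proof}

\begin{lemma}
\label{walk}
Let $\mathcal A$ and $\mathcal B$ be chains of cost at most $11N$, and
suppose that two fixed vertices lie in all their non-empty members.
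Let $Z$ be a set of vertices such that, for each $v\in Z$, there are
$A_v\in\mathcal A$ and $B_v\in\mathcal B$ with $A_v\cup B_v=V-\{v\}$.
Assume that $m$ is not attained, where $1\leq m<n$, and let $A^*$ be
the largest member of $\mathcal A$ with fewer than $m$ vertices.
Then $|A^*|\geq m-11N$ and $|Z\cap A^*|\leq55N$.
\end{lemma}

\begin{proof}
The member following $A^*$ has more than $m$ vertices, and this gives
the first inequality.
For $A\in\mathcal A$ and $B\in\mathcal B$, the set $A\cup B$ is good
or empty, so its size is not $m$.
Start with $(A,B)=(A^*,\emptyset)$.
If $|A\cup B|<m$, replace $B$ by its successor.
If $|A\cup B|>m$, replace $A$ by its predecessor, or stop if
$A=\emptyset$.

Every step moves $|A\cup B|$ in the direction of $m$, possibly by zero.
A step that passes over $m$ has length at least two, so the total
length of such steps is at most $22N$.
Every other step reduces the distance from $m$ by its length, and this
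distance is initially at most $11N$.
Thus the other steps have total length at most $33N$, and all steps
together have length at most $55N$.

A vertex $v\in Z$ cannot enter $B$ while it is in $A$.
Just before it did so, we would have $B\supseteq B_v$ and
$A\supseteq A_v\cup\{v\}$, and hence $|A\cup B|=n>m$.
Therefore each vertex of $Z\cap A^*$ leaves $A\cup B$ at the step when
it leaves $A$.
The second inequality follows.
\end{proof}

\begin{lemma}
\label{fancase}
Suppose that $G$ has a cubic vertex, and that $k$ is a positive integer
with $n>2k+200N$.
Then $n-k$ is attained.
\end{lemma}

\begin{proof}
Assume that $m=n-k$ is not attained.
Let $\rho$ be a cubic vertex with neighbours $x$, $y$, and $z$, and let
$V_0=V-\{\rho,x\}$.
By Theorem~\ref{mondshein}, $V_0$ is partitioned into paths
$P_1,\ldots,P_s$, where $P_1$ runs from $z$ to $y$, and each later
$P_i$ is the interior of an ear of $P_1\cup\cdots\cup P_{i-1}$.
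Each $v\in V_0$ has a neighbour $v^\up$ that is $x$ or lies in a later
path.

We recall how this gives the three independent trees of
\cite{CM88,ZI89}.
Order $P_1$ from $z$ to $y$, and insert each later path, in order,
immediately after the smaller end of its ear.
This defines a linear order $\prec$ on $V_0$.
Let $v^-\prec v\prec v^+$ be the neighbours of $v$ on its ear, or on
$P_1$, with the convention that $z^-=y^+=x^\up=\rho$.
For $d\in\{-,+,\up\}$, the \emph{$d$\dash route} of $v\in V_0$ is the
path $v,v^d,(v^d)^d,\ldots,\rho$.
The $-$\dash route decreases and the $+$\dash route increases, and
neither enters a path later than that of $v$, whereas the
$\up$\dash route does so at once.
So the three routes are internally disjoint, and their last edges are
$z\rho$, $y\rho$, and $x\rho$ respectively.
For distinct $d$ and $e$, and non-empty $S\subseteq V_0$, let
$C_{d,e}(S)$ be the union of the $d$\dash routes and $e$\dash routes of
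the vertices in $S$.
This is a union of cycles through a fixed two-edge path centred at
$\rho$, so it is good.

Let $Z$ be the set of rim vertices that lie in $V_0$ along with both of
their cubic neighbours.
Then $|Z|\geq n-N-6$, and $y,z\notin Z$.
Let $Z_d$ contain those $v\in Z$ whose hub is $v^d$.
The three sets $Z_d$ partition $Z$.
We claim that a vertex $v\in Z_d$ is on the $d$\dash route of no other
vertex.
Otherwise $u^d=v$ for a cubic neighbour $u$ of $v$.
The hub of $v$ is adjacent to $u$, so it is the second vertex of
another route of $u$.
It is also on the $d$\dash route of $u$, a contradiction.

It follows that if $v\in Z_\up$, then
\[
V-\{v\}=C_{\up,+}(\{u: u\succ v\})\cup C_{\up,-}(\{u: u\prec v\}).
\]
Apply Lemma~\ref{refine} to the sets $C_{\up,+}(S)$, where $S$ is a
final segment of $\prec$, and to the sets $C_{\up,-}(S)$, where $S$ is
an initial segment.
As $v$ is not a hub, the displayed equation survives the addition of
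hubs.
Lemma~\ref{walk} now gives $|Z_\up|\leq(k+11N)+55N$.

Next let $\mathcal A$ be a chain obtained by applying
Lemma~\ref{refine} to the sets $\{\rho\}\cup P_1\cup\cdots\cup P_i$.
List $V_0$ by taking $P_1,\ldots,P_s$ in turn, each in decreasing
order.
If $v\in Z_-$ lies in $P_i$, then $(v^+)^-\neq v$, so $v$ is the first
vertex of $P_i$ in the list, and $i>1$.
Letting $S$ be the set of vertices after $v$ in the list, we have
\[
V-\{v\}=(\{\rho\}\cup P_1\cup\cdots\cup P_{i-1})\cup C_{\up,-}(S).
\]
Thus Lemmas~\ref{refine} and~\ref{walk} show that
$|Z_-\cap A^*|\leq55N$.
By symmetry $|Z_+\cap A^*|\leq55N$, for the same member $A^*$ of
$\mathcal A$.
Therefore $|Z_-|+|Z_+|\leq(k+11N)+110N$.
Adding our two estimates, we obtain $n-N-6\leq2k+187N$, contrary to the
hypothesis.
\end{proof}

\section{Flexible pieces}
\label{pieces}

Let $H$ be a good set.
An \emph{$H$\dash piece} is a non-empty set $U\subseteq V-H$ such that
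$H\cup U$ is good.
It is \emph{flexible} if the sizes of the $H$\dash pieces contained in
$U$ have greatest common divisor one.
For example, a vertex outside $H$ with two neighbours in $H$ forms a
flexible $H$\dash piece.
Let $D$ be the least integer such that every good set other than $V$
has an ear with at most $D$ internal vertices.

We complete the proof by means of three lemmas.
In each of them, $n$ is assumed to be sufficiently large in terms of
the constants.

\begin{lemma}
\label{absorb}
Let $\theta>0$, and let $K$ be a positive integer.
Suppose that $H$ is good, and that $m$ is an integer with
$|H|+2\theta n\leq m\leq(1-\theta)n$.
If there are disjoint flexible $H$\dash pieces, each of size at most
$K$, whose total size is at least $D+2\theta n$, then $m$ is attained.
\end{lemma}

\begin{lemma}
\label{freecase}
For all $\eta,\eps\in(0,1)$ there is a $\gamma>0$ with the following
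property.
If $G$ is minimally $3$\dash connected and has a free set of size at
least $\eta n$, then there is a good set $H$ with
$|H|\leq(\frac12+\eps)n$ such that at least $\gamma n$ vertices outside
$H$ have two neighbours in $H$.
\end{lemma}

\begin{lemma}
\label{longcase}
For all $\delta,\theta\in(0,1)$ there is an integer $K$ with the
following property.
If $D\geq\delta n$, then there is a good set $H$ with
$|H|\leq(\frac12+\theta)n$, and there are disjoint flexible
$H$\dash pieces, each of size at most $K$, whose total size is at least
$\frac32D-\theta n$.
\end{lemma}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
We may assume that $\eps<\frac12$ and $k=n-m\geq1$.
By passing to a spanning subgraph, we may assume that $G$ is minimally
$3$\dash connected.
Let $r$ be the size of a largest free set, and let $\eta=\eps/150000$.
Since $n-2k\geq2\eps n$, Lemmas~\ref{structure} and~\ref{fancase} show
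that $m$ is attained if $r<\eta n$.
It is also attained if $k\leq r$.
So we assume that $r\geq\eta n$ and $m\leq(1-\eta)n$.

Let $\gamma$ and $H$ be supplied by Lemma~\ref{freecase}, applied with
$\eta$ and $\eps/2$, and let $\theta=\min\{\eps/8,\eta,\gamma/20\}$.
If $D\leq\gamma n/2$, then Lemma~\ref{absorb} applies to $H$, with
$K=1$.
Otherwise $\frac32D-\theta n\geq D+2\theta n$, and Lemma~\ref{absorb}
applies to the set supplied by Lemma~\ref{longcase} with
$\delta=\gamma/2$.
\end{proof}

\subsection{Correcting the size}

The idea is to overshoot $m$, to come back down in steps of bounded
length by discarding pieces, and then to restore parts of a few
discarded pieces.

\begin{proof}[Proof of Lemma~{\rm\ref{absorb}}]
Let $w$ be the total size of the pieces.
Start from the union of $H$ and all the pieces, and add shortest ears
as long as the size is less than $m+\theta n$.
We reach a good set $J_0$ with
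\[
m+\theta n\leq|J_0|\leq m+w-\theta n.
\]
We construct good sets $J_0\supset J_1\supset\cdots$, discarding one
piece at each step, so that $J_i$ contains $H$ and the remaining
pieces, and avoids the discarded ones.

Suppose that $|J_i|>m-K^2$, and let $w_i$ be the total size of the
remaining pieces.
Then $|J_i|\leq|J_0|-(w-w_i)\leq m-\theta n+w_i$.
Hence $w_i\geq\theta n/2$, and at least $\theta n/(2K)$ pieces remain.
Let $C$ be the union of these pieces and $H$.
For each $v\in J_i-C$, choose an ear of $C$ in $G[J_i]$ through $v$.
We say that a vertex \emph{depends} on a piece if it lies in that
piece, or if its chosen ear has an end there.
No vertex depends on more than two pieces.
So there is a piece $U$ on which at most $b=4K/\theta$ vertices depend.
Discard $U$, and let $J_{i+1}$ be the union of the good set $C-U$ and
all the chosen ears with no end in $U$.
Then $J_{i+1}$ is good, and $|J_i|-|J_{i+1}|\leq b$.

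We stop at a set $J_s$ with $K^2\leq m-|J_s|<K^2+b$, where
$s\geq\theta n/b$.
For a discarded piece, consider the set of sizes of the
$H$\dash pieces that it contains.
At least $s/2^K$ discarded pieces give the same set
$\Sigma\subseteq\{1,\ldots,K\}$.
Let $a\in\Sigma$.
As $\Sigma$ has greatest common divisor one, every residue modulo $a$
is represented by a sum of fewer than $a$ members of $\Sigma$,
repetitions being allowed.
Thus $m-|J_s|$ is a sum of members of $\Sigma$.
This sum has fewer than $K^2+b\leq s/2^K$ terms.
We realize the terms by $H$\dash pieces inside distinct discarded
pieces, and add these to $J_s$.
The result is a good set of size $m$.
\end{proof}

\subsection{Taut paths}

The constant $\frac12$ arises because a path with no shortcuts in a
$3$\dash connected graph is accompanied by about as many other
vertices.
Let $X\subseteq V$.
A path $p_0p_1\cdots p_\ell$ in $G[X]$ is \emph{$K$\dash taut in $X$}
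if every $X$\dash path of length $j\leq K$ that starts at a vertex
$p_i$ with $K\leq i\leq\ell-K$ finishes at a vertex $p_{i'}$ with
$|i-i'|\leq j$.

\begin{lemma}
\label{width}
For every $\theta\in(0,1)$ there is an integer $K$ with the following
property.
Let $P_1,\ldots,P_s$ be disjoint paths that are $K$\dash taut in $X$.
Then there are disjoint subsets of $V-X$, each of size at most $K$,
whose total size is at least
\[
|V(P_1)|+\cdots+|V(P_s)|-3Ks-\theta n.
\]
Each of these sets $U$ is assigned to a path $P_i$, and is a flexible
$H$\dash piece for every good set $H$ that contains $P_i$ and avoids
$U$.
\end{lemma}

\begin{proof}
Let $M\geq20/\theta$ be an integer, and let $K=M^{4M^2+1}$.
Take a breadth-first spanning forest of $G$ rooted at $X$, and call the
vertex set of the tree with root $x$ the \emph{cell} of $x$.
For some $j\in\{0,\ldots,M^2-1\}$, the cells with size in the interval
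$(M^{2j},M^{2j+2}]$ contain at most $n/M^2$ vertices altogether.
Let $a=M^{2j}$, and call a cell \emph{large} if it has more than $a$
vertices.
There are at most $2n/(M^2a)$ large cells.

Remove the first $K$ and last $K$ vertices of each $P_i$, and cut what
is left into subpaths with $L=Ma$ vertices, ignoring any remainder.
This loses at most $3Ks$ vertices.
The subpaths that contain the root of a large cell cover at most $2n/M$
vertices.
Let $I=q_1\cdots q_L$ be any other subpath, let $G_I$ be the subgraph
induced by the cells of its vertices, and let $U$ be the set of
internal vertices of $X$\dash paths in $G_I$.
Note that $G_I$ has at most $Ma^2\leq K$ vertices.
We show that $|U|\geq(1-8/M)L$ and that $U$ is flexible.
As $10/M\leq\theta$, this will complete the proof.

If an edge joins the cell of $q_i$ to another cell, then the two roots
are joined by an $X$\dash path of length at most $2a$.
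By tautness they are at distance at most $2a$ along the taut path.
Thus if $2a<i\leq L-2a$, then all neighbours of the cell of $q_i$ are
in $G_I$.
We call such cells \emph{inner}.

Every vertex $v\notin X$ in an inner cell belongs to $U$.
If not, then by Menger's Theorem a single vertex $c\neq v$ separates
$v$ from $I$ in $G_I$.
For each vertex in the component of $G_I-c$ that contains $v$, the path
to its root passes through $c$.
So this component lies within the cell of $v$, and $c$ is a cut vertex
of $G$, which is impossible.

Let $\Lambda_i$ be the set of vertices at distance $i-1$ from $q_1$ in
$G_I$.
Every $X$\dash path in $G_I$ has length less than $K$, so tautness
implies that $q_i\in\Lambda_i$.
Hence each vertex of $\Lambda_i$ is in the cell of some $q_{i'}$ with
$|i-i'|<a$, and this cell is inner when $3a<i\leq L-3a$.
If $i$ and $i''\geq i+2$ are in this range, then $\Lambda_i$ and
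$\Lambda_{i''}$ cannot both be singletons, or else $\{q_i,q_{i''}\}$
would separate $q_{i+1}$ from $q_1$ in $G$.
So all but at most two of these sets meet $U$, and
$|U|\geq L-6a-2\geq(1-8/M)L$.

Finally, choose $v\in U\cap\Lambda_i$ with $|i-L/2|\leq2$, and let $C$
be the component of $G_I-V(I)$ containing $v$.
If $C$ meets only inner cells, then it is a component of $G-X$, and has
at least three neighbours in $I$.
Otherwise $C$ meets at least three cells, because $L\geq20a$ and an
edge changes the index of the cell by at most $2a$.
It is adjacent to the root of each cell that it meets, so again it has
three neighbours in $I$.
Hence there are three paths from some $c\in C$ to distinct vertices of
$I$, meeting only in $c$, and with their internal vertices in $C$.
Let them have $\ell_1$, $\ell_2$, and $\ell_3$ internal vertices.
Taking two or three of the paths gives pieces within $U$ of sizes
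\[
\ell_1+\ell_2+1,\quad\ell_1+\ell_3+1,\quad\ell_2+\ell_3+1,\quad
\ell_1+\ell_2+\ell_3+1.
\]
The sum of the first three exceeds twice the fourth by one, so $U$ is
flexible.
\end{proof}

Our taut paths come from minimal trees, by the following
\emph{exchange argument}.
Let $P=p_0\cdots p_\ell$ be a path of degree-two vertices in a tree
$T\subseteq G$, and let $Q$ be a $V(T)$\dash path of length $j\leq K$
starting at $p_i$, where $K\leq i\leq\ell-K$.
If $Q$ finishes at $p_{i'}$ with $|i-i'|>j$, we can substitute it for
the subpath between its ends.
If $Q$ finishes outside $P$, we can add $Q$ and delete one of
$p_0\cdots p_{i-1}$ and $p_{i+1}\cdots p_\ell$.
In either case we obtain a tree in $T\cup Q$ that contains $V(T)-V(P)$
and has fewer vertices than $T$.

\subsection{Large free sets}

The \emph{weight} of a set of vertices is the sum of their degrees in
$G$.

\begin{lemma}
\label{extend}
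For every $\eps\in(0,1)$ there is a $\beta>0$ with the following
property.
Let $U$ and $R$ be disjoint sets whose union has weight at most
$\beta n$.
Suppose that $U$ is connected, $|U|\geq3$, and $V-R$ is good.
Then there is a good set $H$ with $U\subseteq H\subseteq V-R$ and
$|H|\leq(\frac12+\eps)n$.
\end{lemma}

\begin{proof}
Let $K$ be supplied by Lemma~\ref{width} with $\theta=\eps$, and let
$\beta=\eps/(10K)$.
A vertex outside $U\cup R$ is a \emph{terminal} if it has a neighbour
in $U\cup R$.
There are at most $\beta n$ terminals.
In each component $W$ of $G-(U\cup R)$, choose a tree $T_W$ that
contains all the terminals of $W$ and has as few vertices as possible.
Let $X$ be the union of $U$ and the vertex sets of these trees.

No vertex $c$ separates two vertices of $U$ in $G[X]$.
This is clear if $c\notin U$.
If $c\in U$, then the two vertices are joined by a path in $G-R-c$, and
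each passage of this path through a component $W$ can be replaced by a
path in $T_W$.
Therefore $U$ lies in one block of $G[X]$.
Its vertex set $H$ is good, and it remains to bound $|X|$.

The leaves of the trees are terminals.
Deleting the terminals and the vertices of degree at least three from
the trees removes at most $2\beta n$ vertices, and leaves at most
$2\beta n$ paths.
An $X$\dash path that starts on one of these paths cannot leave its
component $W$, as all terminals are in $X$.
So the exchange argument shows that the paths are $K$\dash taut in $X$.
By Lemma~\ref{width},
\[
n-|X|\geq(|X|-3\beta n)-6K\beta n-\eps n,
\]
and hence $|X|\leq(\frac12+\eps)n$.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{freecase}}]
Let $R$ be a free set with $|R|\geq\eta n$.
Let $\beta$ be supplied by Lemma~\ref{extend} for $\eps/2$, and let
$\alpha=\min\{\beta,\eps\}/20$.
We first show that $V-R$ is the union of at most $M$ sets, where $M$
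depends only on $\alpha$, each of which is
\begin{enumerate}[label=(\alph*)]
\item connected, with at least three vertices and weight at most
$4\alpha n$;
\item good, with at most $3\alpha n$ vertices; or
\item a singleton.
\end{enumerate}
A connected set with two vertices will be counted as two singletons.

The total weight is at most $6n$, so the set $B$ of vertices with
degree greater than $\alpha n$ has size at most $6/\alpha$.
We cover $B$ by singletons.
Consider a component of $G-(R\cup B)$ with weight $w>\alpha n$, and
take a rooted spanning tree of it.
Choose a lowest vertex $v$ whose proper descendants have weight at
least $\alpha n$.
Each subtree rooted at a child of $v$ has weight less than $2\alpha n$,
so some of these subtrees have total weight between $\alpha n$ and
$3\alpha n$.
We use these, together with $v$, as one of our sets, delete the
subtrees, and repeat.
When no such $v$ exists, the remaining tree has weight less than
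$2\alpha n$, and is our last set.
The component is covered by at most $2w/(\alpha n)$ connected sets.

Classify the other components of $G-(R\cup B)$ according to their sets
of neighbours in $B$.
Divide each class into groups of weight at most $2\alpha n$, all but
one of which have weight at least $\alpha n$.
A group with one component is connected.
Suppose that a group has at least two components, with common
neighbourhood $S\subseteq B$.
As $G-R$ is $2$\dash connected, $|S|\geq2$, and the union of the group
and $S$ is good.
Indeed, after deleting a vertex $c$, every remaining vertex has a path
to $S-\{c\}$, and some component of the group is intact.
This gives the required cover.

Let $\gamma=\frac13\min\{\alpha,\eta/M^2\}$.
There are sets $P$ and $P'$ in the cover, and a set $R'\subseteq R$ of
size $\lceil3\gamma n\rceil$, such that each $v\in R'$ has distinct
neighbours $p(v)\in P$ and $p'(v)\in P'$.
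If both $P$ and $P'$ are of type~(a), we choose $v\in R'$ and apply
Lemma~\ref{extend} to $P\cup P'\cup\{v\}$ and $R'-\{v\}$, and we are
done.
If just one is of type~(a), we use Lemma~\ref{extend} to replace it by
a good superset that avoids $R'$.
Thus we may assume that each of $P$ and $P'$ is good or a singleton,
that both avoid $R'$, and that $|P\cup P'|+2\leq(\frac12+\eps)n$.
If the function $p$ is constant, we replace $P$ by the corresponding
singleton, and we do the same for $p'$.

If $P$ and $P'$ are disjoint, then there are distinct $u,v\in R'$ such
that $p(u)\neq p(v)$ unless $|P|=1$, and $p'(u)\neq p'(v)$ unless
$|P'|=1$.
We take $H=P\cup P'\cup\{u,v\}$.
If they have two common vertices, or one contains the other, we take
$H=P\cup P'$.
Otherwise both are good, and they have exactly one common vertex $c$.
If $p(v)\neq c\neq p'(v)$ for some $v\in R'$, we take
$H=P\cup P'\cup\{v\}$.
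If not, then every vertex of $R'$ has two neighbours in $P$ or two in
$P'$, and we take whichever of these sets serves at least half of $R'$.
In each case $H$ has the required properties.
\end{proof}

\subsection{Long ears}

It remains to show that a good set with no short ear gives rise to
taut paths whose total length comfortably exceeds $D$.

\begin{proof}[Proof of Lemma~{\rm\ref{longcase}}]
Let $K$ be supplied by Lemma~\ref{width} for $\theta/2$.
As $n$ is large, $D>2K+1$.
Let $H_0\neq V$ be a good set, all of whose ears have at least $D$
internal vertices.
Among the trees in $G$ that contain exactly three vertices of $H_0$ and
no edge of $G[H_0]$, let $T$ have as few vertices as possible.
Such trees exist, since each component of $G-H_0$ has three neighbours.
Let $V(T)\cap H_0=\{a_1,a_2,a_3\}$, and let $S$ be a tree in $G[H_0]$
that contains these vertices and has as few vertices as possible.
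All leaves of $T$ and of $S$ are among the $a_i$.
Each of the three paths of $T$ between the $a_i$ contains an ear of
$H_0$, and only one vertex lies on all three, so
$|V(T)|\geq\frac32D$.
Let $X=V(T)\cup V(S)$.

We claim that no path of length at most $K$, with its internal vertices
outside $H_0$, joins $V(T)-H_0$ to $H_0-V(T)$.
Otherwise we can add part of this path to $T$, and obtain a tree with
four vertices in $H_0$, including all its leaves.
From each leaf, follow the tree to the first vertex that is in $H_0$ or
has degree at least three.
Either one of these pendant paths is an ear of $H_0$, or two of them
finish at the same vertex and together form an ear.
So some pendant path has at least $(D-1)/2>K$ internal vertices.
Deleting these and the leaf contradicts the choice of $T$.

Delete from $T$ and $S$ the vertices $a_i$ and any vertex of degree
three.
This removes at most five vertices and leaves at most six paths.
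Let $Q$ be an $X$\dash path of length at most $K$ that starts on one of
them.
If $Q$ starts in $T$, then by the claim it finishes in $T$ and has no
internal vertex in $H_0$.
If $Q$ starts in $S$, then it stays in $H_0$, by the claim and the fact
that $Q$ is too short to contain an ear of $H_0$.
In both cases the exchange argument applies.
Hence our paths are $K$\dash taut in $X$, and Lemma~\ref{width}
provides disjoint sets outside $X$, which we call pieces, of total size
\[
w\geq|X|-5-18K-\tfrac12\theta n.
\]
It now suffices to find a good set $H\supseteq X$ that avoids all but
at most two pieces, and satisfies
\[
|H|\leq|X|+\tfrac12(n-|X|-w)+2K.
\]
For then $|H|\leq(\frac12+\theta)n$, and the pieces that avoid $H$ have
total size at least $w-2K\geq\frac32D-\theta n$.

If $X$ is good, we take $H=X$.
This happens when all three $a_i$ are leaves of $T$.
Otherwise $T$ is a path, say from $a_1$ through $a_2$ to $a_3$, and
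$T\cup S$ is the union of two cycles $C_1$ and $C_2$ through $a_2$.
We may assume that $a_2$ is their only common vertex.
Each of our taut paths lies in one of the cycles.
Let $X_i$ be the union of $V(C_i)-\{a_2\}$ and the pieces assigned to
paths in $C_i$.
As $G-a_2$ is $2$\dash connected, it contains two disjoint paths from
$X_1$ to $X_2$ with no internal vertex in $X_1\cup X_2$.
One of them has at most $\frac12(n-|X|-w)$ internal vertices.
Let $H$ consist of $X$, this path, and any pieces that contain its
ends.
Then $H$ is formed from two good sets that meet in $a_2$, together with
a path between them that avoids $a_2$.
So $H$ is good, and the proof is complete.
\end{proof}

\end{document}
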